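# Triangles have no hot spots: a short proof by folding the gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Judge–Mondal theorem that a second Neumann eigenfunction of a Euclidean triangle has no interior critical point. We keep the length of the gradient and change its direction, so that the new field takes values in a half-plane, remains tangent to the boundary, and has no more Dirichlet energy. The new field is then also the gradient of an eigenfunction, and the strong maximum principle shows that it does not vanish. The same construction controls the critical points on the sides.

## 1. Introduction

Let $T\subset\mathbb R^2=\mathbb C$ be an open triangle. Let $\mu$ be its second (that is, first positive) Neumann eigenvalue, and let $E$ be the real eigenspace of $\mu$. We do not assume that $\mu$ is simple. A *critical point* of $u\in E$ is a point of $\overline T$, other than a vertex, at which $\nabla u=0$.

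**Theorem 1.** *For every triangle $T$ and every nonzero $u\in E$, the gradient $\nabla u$ has no zero in $T$.*

**Theorem 2.** *Let $0\ne u\in E$.*

* *(a) The derivative of $u$ in the direction normal to one of the sides has no zero in $T$.*
* *(b) If $T$ is right or obtuse, then $u$ has no critical point.*
* *(c) In every case $u$ has at most one critical point. If it exists, it lies on a side and is a nondegenerate saddle.*

*In particular, $u$ attains its extrema only at vertices.*

Theorem 1 contains Theorem A of Judge and Mondal [JM22], and Theorem 2(b) is their Theorem 4.1.

### Previous results

Bañuelos and Burdzy [BB] proved the hot spots property for obtuse triangles, Atar and Burdzy [AB] for lip domains, and Siudeja [S] for a class of acute triangles. Two kinds of proof cover all triangles.

*Deformation of the triangle.* Judge and Mondal [JM20, JM22] deform $T$ to a right isosceles triangle and follow the critical points and the nodal sets of derivatives of $u$. Theorem 2(c) was announced in [JM20], but for acute triangles the erratum [JM22] recovers only Theorem 1. Chen, Gui and Yao [CGY] then proved uniqueness of the critical point and monotonicity, using continuity methods and eigenvalue inequalities. They also determine when the critical point exists and which vertices carry the extrema. We do not reprove those last two results.

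*Conformal maps and kernels.* A 2026 preprint of OpenAI [O] (see the exposition [B1]) excludes interior critical points on all smooth bounded simply connected planar domains. It rests on a negative-type theorem for a reciprocal Green kernel. Pineda Montoya et al. [PGPR] extend the method to domains with convex corners, including triangles. Bañuelos [B2] deduces the statement about extrema on simply connected Lipschitz domains. Deng, Jiang, Yang and Zou [DJYZ] exclude interior critical points on such domains directly, using two boundary multipliers and a kernel positivity theorem on the disk.

The kernel proofs start from a variational principle for $\nabla u$ due to Rohleder [R], and so does ours. Rohleder applied it to lip domains, where one can replace the components of $\nabla u$ by their absolute values. On an acute triangle that operation does not preserve the boundary condition.

### What is new

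The contribution is the proof, specifically Lemmas 5 and 6. They provide a substitute for the absolute value that works on every triangle. They use two geometric facts: the angles of a triangle add up to $\pi$, and two paths with alternating endpoints must cross.

The proof of Theorem 1 is complete at the end of Section 3. It treats all triangles at once. It needs no deformation, nodal set analysis, multiplicity bound, conformal map or Green kernel. Unlike the kernel method, it is specific to triangles. Section 4 proves Theorem 2.

### Classical facts used

Besides textbook material on Sobolev spaces, analytic functions and the maximum principle, we use the following. All norms are $L^2(T)$ norms.

**(F1)** Each $u\in E$ belongs to $H^2(T)\cap C^1(\overline T)$. It is real analytic in $T$, and even reflection extends it across each open side as an analytic solution of $-\Delta u=\mu u$.

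The regularity at the vertices holds because the angles are less than $\pi$; see [G, Chapter 4].

**(F2)** The first Dirichlet eigenvalue $\lambda$ of $T$ satisfies $\mu<\lambda$.

This is due to Pólya [P]. Here is Filonov's proof [F]. Let $\psi>0$ be the first Dirichlet eigenfunction. For each unit vector $\omega$, choose $c$ so that $f=e^{i\sqrt\lambda\,\omega\cdot z}-c\psi$ has mean zero. Integration by parts gives $\|\nabla f\|^2=\lambda\|f\|^2$. If $\mu\ge\lambda$, all these functions would be Neumann eigenfunctions for $\mu$. This is impossible, since they span an infinite-dimensional space.

**(F3)** Two paths in a closed topological disk intersect if their four distinct endpoints alternate on its boundary.

## 2. Two analytic lemmas

Call a continuous field $X:\overline T\to\mathbb R^2$ *tangent* if on each closed side it is parallel to that side. Such a field vanishes at the vertices. Call a tangent field *admissible* if it is locally Lipschitz on $\{z\in\overline T:X(z)\neq0\}$ and
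$$
D(X):=\int_{\{X\ne0\}}|\nabla X|^2<\infty .
$$

**Lemma 3** (Rohleder's principle [R]). *Every admissible field satisfies $D(X)\ge\mu\|X\|^2$. The admissible fields that give equality are exactly the fields $\nabla v$ with $v\in E$.*

*Proof.* The fields $X_\varepsilon=(1-\varepsilon/|X|)_+X$ are tangent and Lipschitz on $\overline T$, and they converge uniformly to $X$ as $\varepsilon\to0$. Their gradients converge almost everywhere to $1_{\{X\ne0\}}\nabla X$ and are dominated by its norm. Hence $X_\varepsilon\to X$ in $H^1(T)$, and $D(X)=\|\nabla X\|^2$.

Write $X_\varepsilon=(f,g)$. On each side, $X_\varepsilon$ is a scalar multiple of a fixed vector, so Green's formula gives
$$
2\int_T\det\nabla X_\varepsilon=\oint_{\partial T}(f\,dg-g\,df)=0 .
$$
Thus $\int_T\det\nabla X=0$. Since $(\operatorname{div}X)^2+(\operatorname{curl}X)^2=|\nabla X|^2+2\det\nabla X$, we obtain
$$
D(X)=\|\operatorname{div}X\|^2+\|\operatorname{curl}X\|^2. \tag{1}
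$$

Let $\nabla v$, with $\int_Tv=0$, be the $L^2$-orthogonal projection of $X$ onto the gradients of $H^1(T)$ functions. The remainder $X-\nabla v$, extended by zero, is divergence free in $\mathbb R^2$. It therefore equals $(-\psi_y,\psi_x)$ for a function $\psi$ that is constant outside $\overline T$, and we may take $\psi\in H^1_0(T)$. Orthogonality, integration by parts and the two Poincaré inequalities give
$$
\begin{aligned}
\|\nabla v\|^2&=-\int_T v\operatorname{div}X\le\mu^{-1/2}\|\nabla v\|\,\|\operatorname{div}X\|,\\
\|\nabla\psi\|^2&=-\int_T\psi\operatorname{curl}X\le\lambda^{-1/2}\|\nabla\psi\|\,\|\operatorname{curl}X\|.
\end{aligned}
$$
By (1),
$$
D(X)\ge\mu\|\nabla v\|^2+\lambda\|\nabla\psi\|^2=\mu\|X\|^2+(\lambda-\mu)\|\nabla\psi\|^2 .
$$
With (F2), this proves the inequality. Equality forces $\psi=0$ and $\|\nabla v\|^2=\mu\|v\|^2$, so that $X=\nabla v$ with $v\in E$.

Conversely, if $v\in E$, then $\nabla v$ is admissible by (F1), and (1) gives $D(\nabla v)=\|\Delta v\|^2=\mu\|\nabla v\|^2$. ∎

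**Lemma 4.** *Let $0\ne v\in E$ and let $e$ be a unit vector.*

* *(i) The function $\partial_ev$ is not identically zero.*
* *(ii) Let $p$ lie in $T$ or in an open side parallel to $e$. If $\partial_ev\ge0$ near $p$ in $\overline T$, then $\partial_ev(p)>0$.*

*Proof.* (i) Suppose $\partial_ev\equiv0$. On each chord of $T$ parallel to $e$, the vector $\nabla v$ is then constant and perpendicular to $e$. At least one end of the chord lies on a side that is not perpendicular to $e$, and there tangency forces $\nabla v=0$. So $v$ is constant, a contradiction.

(ii) The function $w=\partial_ev$ satisfies $w\ge0$ and $-\Delta w=\mu w\ge0$ in a disk about $p$, after even reflection if $p$ is on a side. If $w(p)=0$, the strong maximum principle and analyticity give $w\equiv0$, contrary to (i). ∎

## 3. Folding the gradient

Fix $0\neq u\in E$. Put
$$
X=\nabla u,\qquad r=|X|,\qquad \Omega=\{z\in\overline T:r(z)>0\}.
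$$
The set $\Omega$ contains no vertex. Locally on $\Omega$ we can write $X=re^{i\theta}$ with $\theta$ smooth, and $d\theta$ is globally defined on $\Omega$.

**The turning distance.** For $z,z'\in\Omega$, let
$$
\rho(z,z')=\inf_\gamma\int_\gamma|d\theta|,
$$
where $\gamma$ runs over the polygonal paths in $\Omega$ from $z$ to $z'$. We use the convention $\inf\emptyset=\infty$ throughout. The function $\rho$ is symmetric and satisfies the triangle inequality. Moreover,
$$
\rho(z,z')\ge\angle\big(X(z),X(z')\big), \tag{2}
$$
where $\angle\in[0,\pi]$ denotes the angle between two vectors.

**The inclination of the boundary.** Parametrize $\partial T$ clockwise by $s\mapsto z_s$, $s\in\mathbb R$, going round once in unit time. At a vertex of angle $\alpha$, the direction of travel turns by $\alpha-\pi$, which equals $\alpha$ modulo $\pi$. So there is a nondecreasing, right-continuous step function $\tau:\mathbb R\to\mathbb R$ with two properties:

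* away from the vertices, $e^{i\tau(s)}$ is parallel to the side containing $z_s$;
* the jumps of $\tau$ occur at the vertices and equal the interior angles.

Since the angles add up to $\pi$,
$$
\tau(s+1)=\tau(s)+\pi. \tag{3}
$$

Let $S=\{s\in\mathbb R:z_s\in\Omega\}$. Because $X$ is tangent, there are signs $\sigma(s)=\pm1$ such that
$$
X(z_s)=\sigma(s)\,r(z_s)\,e^{i\tau(s)},\qquad \sigma(s+1)=-\sigma(s)\qquad(s\in S). \tag{4}
$$

**Links.** For $a<b$ in $S$, put
$$
F(a,b)=\rho(z_a,z_b)+\tau(b)-\tau(a).
$$
Call the open interval $(a,b)$ a *link* if $F(a,b)<\pi$. Integer translates of links are links. Call a real number *free* if it lies in no link. A point of $S$ is never free, because every sufficiently small interval around it is a link.

**Lemma 5.**

* *(i) If $(a,b)$ is a link, then $\tau(b)-\tau(a)<\pi/2$ and $\sigma(a)=\sigma(b)$. We call this common value the sign of the link.*
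* *(ii) Two links $(a,b)$ and $(a',b')$ with $a<a'<b<b'$ have the same sign.*
* *(iii) There is a free point.*

*Proof.* (i) Put $\delta=\tau(b)-\tau(a)\in[0,\pi)$. If $\sigma(a)\ne\sigma(b)$, then (2) gives $\rho(z_a,z_b)\ge\pi-\delta$, so $F(a,b)\ge\pi$. Hence the signs agree, and (2) gives $2\delta\le F(a,b)<\pi$.

(ii) By (i) we have $\tau(b')-\tau(a)<\pi$, so $b'<a+1$ by (3). Thus $z_a,z_{a'},z_b,z_{b'}$ are distinct and occur in this cyclic order. By (F3), every path from $z_a$ to $z_b$ meets every path from $z_{a'}$ to $z_{b'}$. Cutting two such paths at a common point and reconnecting the pieces gives
$$
\rho(z_a,z_{a'})+\rho(z_b,z_{b'})\le\rho(z_a,z_b)+\rho(z_{a'},z_{b'}).
$$
This is the usual uncrossing inequality for planar distances. Since also $\tau(a')\le\tau(b)$, we get
$$
F(a,a')+F(b,b')\le F(a,b)+F(a',b')<2\pi .
$$
So $(a,a')$ or $(b,b')$ is a link. In either case the claim follows from (i).

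(iii) Suppose that the links cover $\mathbb R$. Choose finitely many that cover $[0,1]$, take all their integer translates, and keep only those that are maximal under inclusion. This gives a locally finite cover of $\mathbb R$, invariant under integer translation, in which no interval contains another.

List its members as $(a_j,b_j)$, $j\in\mathbb Z$, with both $a_j$ and $b_j$ strictly increasing. The point $b_j$ is covered, so $a_{j+1}<b_j$. By (ii), all these links have the same sign. But by (4), translation by $1$ reverses the sign of a link. This is a contradiction. ∎

We now cut the boundary at a free point and discard the signs $\sigma$.

**Lemma 6** (Folding). *Let $s_0$ be free and let $I=(s_0,s_0+1)$. Put $\tau_-=\min_I\tau$ and $\tau_+=\max_I\tau$. There are $v\in E$ and $\varphi:\Omega\to[\tau_-,\tau_+]$ such that*
$$
|\nabla v|=|\nabla u|\ \text{ on }\overline T,\qquad \nabla v=re^{i\varphi}\ \text{ on }\Omega,\qquad \varphi(z_s)=\tau(s)\ \text{ for }s\in S\cap I.
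$$

*Proof.* Let $a<b$ belong to $S\cap I$. The interval $(b-1,a)$ contains $s_0$, so it is not a link. By (3), the inequality $F(b-1,a)\ge\pi$ says exactly that
$$
0\le\tau(b)-\tau(a)\le\rho(z_a,z_b). \tag{5}
$$
So these boundary values are $1$-Lipschitz with respect to $\rho$. Extend them by McShane's formula [M]:
$$
\varphi(z)=\min\Big\{\tau_+,\ \inf_{a\in S\cap I}\big(\tau(a)+\rho(z_a,z)\big)\Big\}\qquad(z\in\Omega).
$$
Then $\tau_-\le\varphi\le\tau_+$, and (5) gives $\varphi(z_s)=\tau(s)$ for $s\in S\cap I$.

Whenever the segment $[z,z']$ lies in $\Omega$, the triangle inequality gives
$$
|\varphi(z)-\varphi(z')|\le\rho(z,z')\le|z-z'|\max_{[z,z']}|\nabla\theta| .
$$
Hence $\varphi$ is locally Lipschitz on $\Omega$, and $|\nabla\varphi|\le|\nabla\theta|$ almost everywhere.

Define $Y=re^{i\varphi}$ on $\Omega$ and $Y=0$ on $\overline T\setminus\Omega$. Since $|Y|=r$, the field $Y$ is continuous. It is tangent, because every point of $\Omega\cap\partial T$ equals $z_s$ for some $s\in S\cap I$. Applying Lemma 3 to $X=\nabla u$, we find
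$$
D(Y)=\int_\Omega\big(|\nabla r|^2+r^2|\nabla\varphi|^2\big)\le\int_\Omega\big(|\nabla r|^2+r^2|\nabla\theta|^2\big)=D(X)=\mu\|X\|^2=\mu\|Y\|^2 .
$$
So $Y$ is admissible and gives equality in Lemma 3. Therefore $Y=\nabla v$ for some $v\in E$. ∎

**Proof of Theorem 1.** Take a free point from Lemma 5(iii), and let $v\ne0$ be given by Lemma 6. The unit vector $n=ie^{i\tau_-}$ is normal to a side. By (3) we have $\tau_+-\tau_-\le\pi$, so on $\Omega$,
$$
\partial_nv=r\sin(\varphi-\tau_-)\ge0 .
$$
Off $\Omega$ we have $\partial_nv=0$. Lemma 4(ii) now gives
$$
|\nabla u|=|\nabla v|\ge\partial_nv>0\quad\text{in }T. \qquad ∎
$$

## 4. Proof of Theorem 2

### Part (a)

The gradient of a nonzero $h\in E$ has only isolated zeros on each open side. Indeed, let $e$ be the direction of the side, and suppose the zeros accumulate inside it. By analyticity, $\partial_eh$ vanishes on the whole side. Its normal derivative also vanishes there, by the Neumann condition. Uniqueness for the analytic Cauchy problem gives $\partial_eh\equiv0$, contrary to Lemma 4(i). In particular, $S$ is dense in $\mathbb R$.

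Let $v$ be given by Lemma 6, for any free point. At each point of a side, $\nabla u$ and $\nabla v$ are parallel and have the same length. So each such point is a zero of $\nabla(u-v)$ or of $\nabla(u+v)$. By the preceding paragraph,
$$
v=u\quad\text{or}\quad v=-u. \tag{6}
$$
We showed above that $\partial_nv>0$ in $T$, so (a) follows.

### Part (b)

Let $z_{s_0}$ be a vertex whose angle is at least $\pi/2$. By Lemma 5(i), $s_0$ is free. For this choice, $\tau_+-\tau_-$ is the sum of the other two angles, so it is at most $\pi/2$.

Let $s\in I$ with $z_s$ not a vertex, and put $e=e^{i\tau(s)}$. Then $\partial_ev=r\cos(\varphi-\tau(s))\ge0$ on $\Omega$, so $\partial_ev\ge0$ on $\overline T$. Lemma 4(ii) gives $|\nabla u(z_s)|\ge\partial_ev(z_s)>0$. Together with Theorem 1, this proves (b).

### Part (c)

We use a standard consequence of (F2).

$(\ast)$ *If $w$ is a directional derivative of $u$, then every component of $\{z\in\overline T:w(z)\neq0\}$ meets $\partial T$.*

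Otherwise the component is an open set $U\subset T$ with $w=0$ on $\partial U$. Then $w1_U\in H_0^1(T)$ has Rayleigh quotient $\mu<\lambda$, which is impossible. The components are relatively open in $\overline T$, hence path connected.

**Uniqueness.** If $s_0$ is free, then Lemma 6 and (6) show that $\sigma$ is constant on $S\cap(s_0,s_0+1)$. Since $S$ is dense and $\sigma(s+1)=-\sigma(s)$, the free point is unique modulo $1$. Fix it. Replacing $u$ by $-u$ does not change the links, so we may assume $u=v$. Then $\sigma=1$ on $S\cap I$.

Let $s\in I$ with $z_s$ not a vertex. We show that $z_s$ is not critical. Since $s$ is not free, it lies in a link $(a,b)$. Since $s_0$ and $s_0+1$ are free, $a$ and $b$ belong to $I$. Put $e=e^{i\tau(s)}$ and $w=\partial_eu$. By (4) and Lemma 5(i), $w\ge0$ on the arc $A=\{z_t:a\le t\le b\}$.

Choose a polygonal path $\gamma$ in $\Omega$ from $z_a$ to $z_b$ with $\int_\gamma|d\theta|+\tau(b)-\tau(a)<\pi$. A point $z\in\gamma$ splits it into an initial part $\gamma_1$ and a final part $\gamma_2$. Estimating the angle from each end gives
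$$
2\angle(X(z),e)\le\Big(\int_{\gamma_1}|d\theta|+\tau(s)-\tau(a)\Big)+\Big(\int_{\gamma_2}|d\theta|+\tau(b)-\tau(s)\Big)<\pi .
$$
Thus $w>0$ on $\gamma$. If $z_s\in\gamma$, we are done.

Otherwise, choose a half-disk neighborhood $N$ of $z_s$ in $\overline T$ that misses $\gamma$. Suppose $w<0$ somewhere in $N$. By $(\ast)$, a path in $N\cup\{w<0\}$ joins $z_s$ to a point of $\partial T\setminus A$. This path misses $\gamma$, contrary to (F3). So $w\ge0$ in $N$, and Lemma 4(ii) gives $w(z_s)>0$.

With Theorem 1, this shows that the only possible critical point is $p=z_{s_0}$.

**Nondegeneracy.** Suppose that $p$ is a critical point. By (b), $T$ is acute. Choose coordinates with $p=0$, with the side through $p$ on the real axis, and with $T$ above it. Normalize $\tau$ so that $\tau_-=0$, and again choose the sign of $u$ so that $u=v$.

On $I$, the function $\tau$ takes the successive values $0,\ \beta,\ \pi-\beta',\ \pi$, where $\beta,\beta'<\pi/2$ are the base angles. Hence $u_x\ge0$ on the left boundary arc $L$ from $p$ to the opposite vertex, and $u_x\le0$ on the right arc $R$. Also $u_y>0$ in $T$ and $u_y=0$ on the base. So $u_{xy}(p)=0$, and Hopf's lemma gives $u_{yy}(p)>0$.

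The function $w=u_x$ is not identically zero, vanishes at $0$, is even in $y$, and solves $-\Delta w=\mu w$. Its lowest-order Taylor term is therefore harmonic and equals $\kappa\operatorname{Re}z^m$, with $m\ge1$ and $\kappa\ne0$. The signs of $w$ on the base show that $m$ is odd and $\kappa<0$.

Suppose $m\ge3$. Near $0$ we then have $w>0$ on the ray $\arg z=\pi/m$ and $w<0$ on the ray $\arg z=2\pi/m$. By $(\ast)$, a short initial segment of the first ray continues to a path in $\{w>0\}$ ending on $L$. Likewise, the second continues to a path in $\{w<0\}$ ending on $R$. Remove from $\overline T$ a sufficiently small open disk about $0$. In the remaining closed topological disk, the two paths are disjoint and their endpoints alternate, contrary to (F3).

Hence $m=1$ and $u_{xx}(p)=\kappa<0$. The Hessian of $u$ at $p$ is diagonal, with $u_{xx}(p)<0<u_{yy}(p)$. ∎
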